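\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newdefinition{rem}{Remark}
\newdefinition{defi}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\begin{frontmatter}

\title{Non integrability of non separable axisymmetric potentials which are transcendental on the equator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an analytic axisymmetric potential whose restriction to an invariant equatorial plane is not an algebraic function. We prove that it has a third integral rational in the momenta, of any degree, only if it is separable in the sense of St\"ackel. Neither homogeneity nor a field equation is assumed. This settles the problem of the rational third integral for galactic potentials with an asymptotically flat rotation curve. The statement becomes false if algebraic restrictions are allowed.
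\end{abstract}

\begin{keyword}
third integral \sep St\"ackel potential \sep variational equation \sep differential algebra
\end{keyword}

\end{frontmatter}

\section{Introduction}

A star moving in an axisymmetric galaxy keeps its energy and its angular momentum about the axis. The existence of a third integral is one of the oldest questions of stellar dynamics. It can be constructed as a formal series \cite{Con}, but numerical experiments show that it is destroyed in general \cite{HH}. The exact third integrals used in galactic models come from separation of variables.

\begin{defi}\label{def1}
Let $V(\rho,z)$ be real analytic near a point $(\rho_0,0)$ with $\rho_0>0$. We always assume $\partial_zV(\rho,0)=0$, which holds for example if $V$ is even in $z$. We write $p=p_z$ and
$$H=\frac12\left(p_\rho^2+p^2+\frac{L^2}{\rho^2}\right)+V(\rho,z).$$
A \emph{third integral} is a rational function of $p_\rho,p,L$, with coefficients analytic in $\rho,z$, which is constant along the motion and functionally independent of $H$ and $L$. We say that $V$ is \emph{transcendental on the equator} if $V(\rho,0)$ is not an algebraic function of $\rho$.
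\end{defi}

\begin{defi}\label{def2}
Put $r=\sqrt{\rho^2+z^2}$. We say that $V$ is \emph{separable} if it has one of the forms
\begin{align}
V&=\frac{F(\lambda)+G(\mu)}{\lambda^2-c\mu^2},\qquad z=\lambda\mu,\quad \rho^2=(\lambda^2-c)(1-\mu^2),\quad c\in\mathbb{R},\label{S1}\\
V&=F(\rho)+G(z),\label{S2}\\
V&=\frac{F(r+z)+F(r-z)}{2r}.\label{S3}
\end{align}
\end{defi}

The coordinates in \eqref{S1} are spheroidal, or spherical if $c=0$. We use them near $\mu=0$, where $\lambda,\mu$ are both real or both imaginary. If $\rho_0^2+c=0$, it is understood that $\rho_0$ is moved slightly. The following is classical.

\begin{thm}\label{thmSt}(St\"ackel, Eddington, see \cite{Edd,LB,dZ,ST})
The potentials \eqref{S1}, \eqref{S2}, \eqref{S3} have respectively the third integrals
$$(1-\mu^2)p_\mu^2+\frac{L^2\mu^2}{1-\mu^2}+2G(\mu)+2cH\mu^2,\qquad p^2+2G(z),$$
$$4sp_s^2+\frac{L^2}{s}+2F(s)-2Hs,$$
where $s=r+z$ and $p_s$ is conjugate to $s$ in the coordinates $(r+z,r-z)$.
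\end{thm}

The open problem is to know whether an integral of higher degree can give other integrable galaxies. Direct methods \cite{Hie} treat one degree at a time. For harmonic potentials, Will \cite{Will} studied quadratic integrals and Markakis \cite{Mar} excluded quartic ones. For the relativistic version of the question, Kruglikov, Matveev \cite{KM} and Vollmer \cite{Vol} excluded integrals up to a given degree for particular metrics. The theories of Ziglin \cite{Zig} and Morales, Ramis, Sim\'o \cite{MRS} treat all degrees at once, but they require a variational equation whose Galois group can be computed. In practice the potential has to be homogeneous or explicitly given.

Our starting point is an idea of Combot \cite{Com}, used again in \cite{MPC}. For homogeneous potentials of degree $-1$ invariant by rotation, he replaced the straight line orbit by the whole family of conic orbits with non zero angular momentum. The normal variational equation then has to be integrable for every value of the parameter, and the infinite list of allowed eigenvalues shrinks to two. We apply this idea without homogeneity. The equatorial orbits are no longer conics and cannot be computed, but they depend on two parameters $H,L^2$, and the integral is rational in both. We will do algebraic geometry in the plane of these parameters.

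\bigskip

Let us state our results. We put $x=\rho^2$, $w=\dot x$ and
$$\varphi(x)=8x\,V(\sqrt x,0),\qquad W(x)=\partial_z^2V(\sqrt x,0).$$
We first show that if $V$ is transcendental on the equator and has a third integral, then $\varphi,W$ satisfy one of the relations of the following table (Theorem~\ref{thmtable}). The second column gives a first integral of the variational equation.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
Relation & $I$ & Form\\\hline
$2(x+c)W'+4W=\varphi''/2$ & $(x+c)p^2-wzp+\left(\frac12\dot w+(x+c)W\right)z^2$ & \eqref{S1}\\\hline
$W'=0$ & $p^2+Wz^2$ if $W\neq0$, \ $p$ if $W=0$ & \eqref{S2}\\\hline
$W=\varphi''/2$ & $wp-\dot wz$ & \eqref{S3}\\\hline
\end{tabular}
\end{center}
The variational equations of higher order then give our main result.

\begin{thm}\label{thmmain}
Let $V$ be transcendental on the equator. Then $V$ has a third integral if and only if it is separable. In particular, if it has a third integral of some degree, it has a quadratic one.
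\end{thm}

The hypothesis holds whenever the circular velocity has a non zero finite limit at infinity, and for the usual models with a dark halo (Section~\ref{secapp}). It cannot be removed, because of the known polynomial potentials with a quartic integral (Remark~\ref{remquartic}). We do not classify the potentials which are algebraic on the equator, and we say nothing about integrals which are not rational in the momenta.

Besides Combot's idea, we borrow Ziglin's use of lowest order terms \cite{Zig}, and the equation for a product of two solutions, which is classical in finite gap theory \cite{GH}. We exploit transcendence through an auxiliary derivation, in the spirit of Ax \cite{Ax}.

\bigskip

We now write the variational equation. Put $a=8H$ and $\hat b=-4L^2$. In the coordinates $(x,w,a,z,p)$ we have $\hat b=w^2-ax+8xV+4xp^2$, and the flow is the derivation
\begin{equation}\label{eqX}
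\cX=w\,\partial_x+\left(\frac a2-2p^2-4\partial_x(xV)\right)\partial_w+p\,\partial_z-(\partial_zV)\,\partial_p .
\end{equation}
We expand in powers of $z,p$. A \emph{form} is a homogeneous polynomial in $z,p$, and the \emph{leading term} of a series is its homogeneous part of lowest degree. The derivation $\cX$ does not lower the degree, and the part which preserves it is
$$D=w\,\partial_x+\frac{a-\varphi'}{2}\,\partial_w+p\,\partial_z-Wz\,\partial_p .$$
From now on a dot denotes $D$. The leading term $b=w^2-ax+\varphi$ of $\hat b$ satisfies $Db=0$. The equatorial orbits are therefore the curves
$$w^2=\ell,\qquad \ell=ax+b-\varphi(x).$$
A prime denotes the derivative in $x$ at fixed $a,b$. The normal variational equation $\ddot\zeta+W\zeta=0$ reads
\begin{equation}\label{eqVE}
\ell\zeta''+\tfrac12\ell'\zeta'+W\zeta=0 .
\end{equation}

\begin{thm}\label{thmlead}
Suppose that $V$ has a third integral. Then $\cX$ has a first integral $K=K_1/K_2$, with $K_i$ polynomial in $a,w,p$, such that the leading term $Q_i$ of $K_i$ divides $DQ_i$, and $Q_1/Q_2$ is a first integral of $D$ which is not in $\CC(a,b)$.
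\end{thm}

\begin{proof}
If $K(L)$ is a third integral, then $K(L)+K(-L)$ and $K(L)K(-L)$ are first integrals even in $L$, and one of them is independent of $H,L$. So we can assume that $K$ is rational in $a,w,p$. If its leading term is some $\gamma\in\CC(a,b)$, we replace $K$ by $K-\gamma(a,\hat b)$, which is non zero and has a leading term of positive degree.

Write $K=K_1/K_2$ with $K_1,K_2$ coprime in the factorial ring $\CC\{x-x_0,z\}[a,w,p]$, where $x_0=\rho_0^2$. The relation $K_2\cX K_1=K_1\cX K_2$ gives $\cX K_i=\Lambda K_i$ with the same $\Lambda$ for $i=1,2$. Taking the parts of lowest degree gives the theorem.
\end{proof}

\section{Integrability table}

In this section and the next two, $V$ is transcendental on the equator. Thus $x$ and $\varphi$ are algebraically independent over $\CC$.

\subsection{General properties}

Let $\FF$ be a differential closure of the field of germs of meromorphic functions at $x_0$ \cite{Kol}. We only use that $\FF$ is algebraically closed, that its field of constants is $\CC$, and that every linear differential equation over $\FF$, homogeneous or not, has a full set of solutions in $\FF$. The ring
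$$A=\FF[a,w]=\FF[a,b]\oplus w\,\FF[a,b]$$
is factorial, and $Df=wf'$ for $f\in A$. The constants of $\mathrm{Frac}\,A$ form the field $\CC(a,b)$. The words \emph{even} and \emph{odd} refer to $w\mapsto-w$.

We will also use derivations $\delta$ of $\FF$ which vanish on $\CC(x)$. They act on polynomials and series coefficient by coefficient, and need not commute with the prime. An element of $\FF$ is algebraic over $\CC(x)$ if and only if it is killed by all of them. In particular there is one with $\delta\varphi=1$.

We work in the plane of the parameters $(a,b)$ over $\FF$. A point or a curve is \emph{constant} if it is defined over $\CC$. Let $\Gamma$ be an irreducible constant affine curve and $P$ a non constant point of its projective closure. Then $P$ is affine and smooth, and every non zero element of $\CC(\Gamma)$ is a unit at $P$. For $\sigma\in\CC(\Gamma)\setminus\CC$, the function $s=\sigma-\sigma(P)$ is a local parameter at $P$, and $s'=-\sigma(P)'\neq0$. Hence:
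\begin{equation}\label{eqorder}
\text{if $f\in\FF(\Gamma)$ has order $k\neq0$ at $P$, then $f'$ has order $k-1$.}
\end{equation}
The circular orbit of radius $\sqrt x$ corresponds to the point
$$O=(\varphi',\varphi-x\varphi'),$$
which is the only solution of $\ell=\ell'=0$.

\begin{thm}\label{thmgen}
\begin{enumerate}
\item No non zero polynomial of $\CC[a,b]$ vanishes at $O$.
\item The line $\ell=0$ contains no constant point, even at infinity. On every irreducible constant affine curve, $\ell$ has a zero, and all its zeros are simple.
\item If $f\in A\setminus\{0\}$ divides $Df$, then $f=gN$ with $g\in\FF$ and $N\in\CC[a,b]$.
\end{enumerate}
\end{thm}

\begin{proof}
1. Suppose that $N(O)=0$, with $N$ of minimal degree. As $\varphi''\neq0$, $N$ depends on $b$ and $\partial_bN(O)\neq0$. Differentiating gives $\partial_aN(O)=x\,\partial_bN(O)$. So $x$, and then $\varphi$, belong to the field generated by the coordinates of $O$. This field has transcendence degree $1$, a contradiction.

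2. The first claim holds because $1,x,\varphi$ are linearly independent over $\CC$. So the line meets a constant curve $\Gamma$ at non constant points only. There $\ell'\neq0$, since $O\notin\Gamma$. By \eqref{eqorder} the zeros are simple.

3. The product $f_1$ of $f$ and its conjugate lies in $\FF[a,b]$ and divides $f_1'$. By degree, $f_1'/f_1\in\FF$, so $f_1\in\FF\cdot\CC[a,b]$. By 2, $\ell$ is not a square on any irreducible constant curve. So the irreducible polynomials of $\CC[a,b]$ remain prime in $A$, and the claim follows.
\end{proof}

To study the line at infinity we put
\begin{equation}\label{eqinf}
a=1/\varepsilon,\qquad b=-y/\varepsilon,\qquad u=\sqrt{x-y},\qquad\text{so that}\quad \varepsilon\ell=u^2-\varepsilon\varphi .
\end{equation}
Let $\cE\subset\FF$ be the $\CC$-vector space spanned by $\CC[x]$ and the functions $(x-e)^{k+1/2}$, with $e\in\CC$, $k\in\mathbb{Z}$. Its elements are algebraic over $\CC(x)$, and it is stable by differentiation and integration. In particular $\varphi''\notin\cE$.

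\begin{thm}\label{thmabel}
Let $f\in\FF$. If $f/u$ or $f/u^3$ has a primitive algebraic over $\FF(y)$, then $f\in\cE$.
\end{thm}

\begin{proof}
As $f/u^3=2f'/u-(2f/u)'$, it is enough to treat $f/u$. Taking a trace and then the odd part in $u$, we get a primitive $uT$ with $T\in\FF(y)$. Thus
$$T+2(x-y)T'=2f .$$
Suppose that $T$ has a pole of order $k$ at $y=e\notin\CC$. If $e\neq x$, the left side has a pole of order $k+1$. If $e=x$, the polar term of order $k$ is multiplied by $1-2k\neq0$. Both are impossible, so
$$T=\sum_{k\geq0}t_ky^k+\sum_{e\in\CC}\sum_{k\geq1}\frac{t_{e,k}}{(y-e)^k}$$
is a finite sum with coefficients in $\FF$. The equation gives, for $k\geq1$,
$$t_k+2xt_k'=2t_{k-1}',\qquad t_{e,k}+2(x-e)t_{e,k}'=2t_{e,k+1}' .$$
By descending induction, the $t_k$ are polynomials and the $t_{e,k}$ are combinations of the $(x-e)^{-j-1/2}$, $j\geq0$. The remaining equation is $2f=t_0+2xt_0'-2\sum_et_{e,1}'$.
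\end{proof}

\subsection{Algebraic solutions}

\begin{thm}\label{thmalg}
Equation \eqref{eqVE} does not have two independent solutions algebraic over $\FF(a,b)$. If it has a non zero even solution in $A$, then $W=0$. If it has a non zero odd solution in $A$, then $W=\varphi''/2$.
\end{thm}

\begin{proof}
With \eqref{eqinf}, an algebraic solution is a Puiseux series in $\varepsilon$ whose coefficients are algebraic over $\FF(y)$. We normalize it to have order $0$, and call $\zeta_0,\zeta_1$ its coefficients of $\varepsilon^0,\varepsilon^1$. Then $(u\zeta_0')'=0$, so $\zeta_0$ is a constant combination of $1$ and $u$, and
$$u(u\zeta_1')'=\varphi\zeta_0''+\tfrac12\varphi'\zeta_0'-W\zeta_0 .$$
If $\zeta_0=1$, then $(u\zeta_1')'=-W/u$, and Theorem~\ref{thmabel} gives
\begin{equation}\label{eqE1}
W\in\cE .
\end{equation}
If $\zeta_0=u$, we choose $\Omega\in\FF$ with $\Omega'=W$. We get $u\zeta_1'=\varphi/(4u^2)-\Omega+\gamma$ with $\gamma$ constant, that is
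$$\left(\zeta_1+\frac{\varphi}{2u}-2\gamma u\right)'=\frac{\varphi'/2-\Omega}{u}.$$
Theorem~\ref{thmabel} gives
\begin{equation}\label{eqE2}
\varphi''/2-W\in\cE .
\end{equation}
Suppose that there are two independent algebraic solutions. As long as their first coefficients are proportional, we can raise the order of one by subtracting a multiple of the other. This stops because their Wronskian has finite order. So both $\zeta_0=1$ and $\zeta_0=u$ occur, and $\varphi''\in\cE$, a contradiction.

Now let $\zeta\in A$ be a non zero solution. We expand it at the circular orbit. With $v=\ell'/2$ we have $A=\FF[v,w]$, $Dw=v$ and $Dv=-\varphi''w/2$. On $\FF$, the derivation $D$ raises the degree in $v,w$. So the part of $\zeta$ of lowest degree in $v,w$ is an eigenvector of $(v\partial_w-\frac12\varphi''w\partial_v)^2$ with eigenvalue $-W$. Hence $W=j^2\varphi''/2$ for some integer $j$. If $\zeta$ is even, then \eqref{eqE1} holds and $j=0$. If it is odd, then \eqref{eqE2} holds and $j^2=1$.
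\end{proof}

\subsection{Quadratic forms}

A quadratic form is a first integral of $D$ if and only if it is
\begin{equation}\label{eqq}
q=\Psi p^2-\dot\Psi zp+\left(\tfrac12\ddot\Psi+W\Psi\right)z^2,
\end{equation}
where $\Psi$ solves the third order equation satisfied by the products of two solutions of \eqref{eqVE},
\begin{equation}\label{eqsym}
\ell\Psi'''+\tfrac32\ell'\Psi''+\left(\tfrac12\ell''+4W\right)\Psi'+2W'\Psi=0 .
\end{equation}
The determinant $\nu^2$ of $q$ is then constant, and
\begin{equation}\label{eqdet}
4\nu^2=\Psi\Theta-\ell\Psi'^2,\qquad \Theta=2\ell\Psi''+\ell'\Psi'+4W\Psi .
\end{equation}
The next theorem is the place where having two parameters is essential.

\begin{thm}\label{thmquad}
Let $\Psi\in A$ be an even or odd solution of \eqref{eqsym}, with $\nu^2\neq0$, which is not divisible by any element of $\CC[a,b]\setminus\CC$. Then $\Psi=\alpha x+\beta$ with $\alpha,\beta\in\CC$.
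\end{thm}

\begin{proof}
We have $\nu^2\in\CC[a,b]$ and $4\nu^2=2\Psi\ddot\Psi-\dot\Psi^2+4W\Psi^2$. If $\Psi=w\Psi_1$ is odd, then $\dot\Psi=\ell\Psi_1'+\ell'\Psi_1/2$, so $\nu^2$ vanishes at $O$. This contradicts Theorem~\ref{thmgen}. Thus $\Psi\in\FF[a,b]$. Let $d$ be its degree. Its part $\Psi_d$ of degree $d$ satisfies $(ax+b)\Psi_d'''+\frac32a\Psi_d''=0$. So $(ax+b)^3\Psi_d''^2$ is constant, which forces $\Psi_d''=0$:
\begin{equation}\label{eqtop}
\Psi_d=\beta+\alpha x,\qquad \alpha,\beta\in\CC[a,b].
\end{equation}
Suppose for a contradiction that $d\geq1$. By \eqref{eqdet}, a common factor of $\Psi$ and $\Psi'$ divides $\nu^2$, so it is constant. Hence $\Psi,\Psi'$ are coprime. We homogenize both in degree $d$ with a third coordinate $t$, and they remain coprime.

Let $\delta$ be a derivation of $\FF$ over $\CC(x)$. By \eqref{eqtop}, $\delta\Psi/t$ is a homogeneous polynomial of degree $d-1$. We claim that at each common zero $P\in\mathbb{P}^2(\FF)$ of $\Psi,\Psi'$, it belongs to the ideal $(\Psi,\Psi')$ of the local ring.

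\medskip
\emph{$P$ is constant.} By \eqref{eqtop}, this includes all common zeros at infinity. Take constant local coordinates $s_1,s_2$ at $P$, with $s_1=t$ if $P$ is at infinity. Equation \eqref{eqVE} becomes $\ell\zeta''+\frac12\ell'\zeta'+tW\zeta=0$, where $\ell=ax+b-t\varphi$ is a unit of $\FF[[s_1,s_2]]$. Solving term by term, we get solutions $\zeta_1,\zeta_2\in\FF[[s_1,s_2]]$ whose Wronskian is a unit. If $P$ is at infinity, we can choose them equal modulo $t$ to
$$1\qquad\text{and}\qquad \frac{\sqrt{ax+b}-\sqrt{ax_1+b}}{a}$$
for a generic $x_1\in\CC$. The Taylor coefficients of these two functions are algebraic over $\CC(x)$, so $t$ divides $\delta\zeta_i$. If $P$ is affine, $t$ is a unit. In both cases, Cramer's rule gives $g_0,g_1\in\FF[[s_1,s_2]]$ with
$$\delta\zeta_i=t(g_0\zeta_i+g_1\zeta_i'),\qquad i=1,2 .$$
Now $\Psi$ is a combination of $\zeta_1^2,\zeta_1\zeta_2,\zeta_2^2$ with coefficients in $\CC[[s_1,s_2]]$. Therefore $\delta\Psi/t=2g_0\Psi+g_1\Psi'$. This proves the claim in the completed local ring, hence in the local ring.

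\medskip
\emph{$P$ is not constant.} Then $P$ is affine, and it lies on a component $\Gamma$ of the curve $\nu^2=0$. The restriction of $\Psi$ to $\Gamma$ is not zero. Let $k\geq1$ be its order at $P$. On $\Gamma$ we have $\Psi\Theta=\ell\Psi'^2$, and we compare the terms of lowest order in the parameter $s$ of \eqref{eqorder}.

If $\ell(P)=0$, this zero is simple, and we find $2k(k-1)+k-k^2=0$. Then $k=1$ and $\Psi'(P)\neq0$, which is false. So $\ell(P)\neq0$, and we find $2k(k-1)-k^2=0$. Then $k=2$ and $\Theta(P)=2\ell\Psi''(P)\neq0$. Applying $\delta$ to \eqref{eqdet} shows that $\Theta\,\delta\Psi\in(\Psi,\Psi')$, and the claim follows.

\medskip
Max Noether's theorem \cite[\S5.5]{Ful} says that a homogeneous polynomial which belongs locally, at every point of the projective plane, to the ideal generated by two coprime homogeneous polynomials, belongs to it globally. As $\delta\Psi/t$ has degree less than $d$, we conclude that $\delta\Psi=0$.

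This holds for every $\delta$. So the coefficients of $\Psi$ are algebraic over $\CC(x)$, and so are those of $\Psi'$. We now choose $\delta$ with $\delta\varphi=1$, and apply it to \eqref{eqdet}. We get $\Psi\,\delta\Theta+\Psi'^2=0$, which is impossible since $\Psi,\Psi'$ are coprime and $d\geq1$. Hence $d=0$, and \eqref{eqtop} is the conclusion.
\end{proof}

\begin{thm}\label{thmtable}
If $V$ has a third integral, then one of the relations of the table holds, with $c$ real. For the corresponding form $I$:
\begin{enumerate}
\item every first integral of $D$ in $(\mathrm{Frac}\,A)(z,p)$ which is homogeneous in $z,p$ is $\gamma I^k$, with $\gamma\in\CC(a,b)$ and $k\in\mathbb{Z}$;
\item every non zero form $Q\in A[z,p]$ which divides $DQ$ divides $NI^k$ for some non zero $N\in\CC[a,b]$ and $k\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cU$ be the set of solutions of $\dot U+U^2+W=0$ algebraic over $\FF(a,b)$. Over the algebraic closure, the linear factors of a form $Q$ which divides $DQ$ are the $p-Uz$ with $U\in\cU$. The same holds for the zeros and poles of a homogeneous first integral. By Theorem~\ref{thmlead}, $\cU$ is not empty.

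If $U_1,U_2,U_3\in\cU$ were distinct, then
$$\left(\frac{U_2-U_3}{(U_1-U_2)(U_1-U_3)}\right)^{1/2}$$
would be an algebraic solution of \eqref{eqVE} with logarithmic derivative $U_1$, and likewise for $U_2$. This contradicts Theorem~\ref{thmalg}. So $\cU$ has one or two elements.

Let $I\in A[z,p]$ be a multiple of $\prod_{U\in\cU}(p-Uz)$ with coprime coefficients. It divides $DI$. Claim 2 follows from Gauss's lemma and Theorem~\ref{thmgen}(3). The map $(w,p)\mapsto(-w,-p)$ sends $D$ to $-D$, so it preserves $I$ up to a factor in $\FF^*$, whose square is $1$. The coefficient of the highest power of $p$ in $I$ is thus even or odd.

\medskip
\emph{$\cU$ has one element.} The first integral of Theorem~\ref{thmlead} is $Q_1/Q_2=g\gamma I^k$, with $g\in\FF$, $\gamma\in\CC(a,b)$ and $k\neq0$. Multiplying $I$ by $g^{1/k}$, we get $DI=0$. So $I=\zeta p-\dot\zeta z$, where $\zeta\in A$ solves \eqref{eqVE}. By Theorem~\ref{thmalg}, $W=0$ or $W=\varphi''/2$. Then $1$ or $w$ respectively is a solution, so we can take $\zeta=1$ or $\zeta=w$. Claim 1 is clear.

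\medskip
\emph{$\cU=\{U_1,U_2\}$.} If $DI=\Lambda I$, the determinant $\Delta\neq0$ of $I$ satisfies $D\Delta=2\Lambda\Delta$. By Theorem~\ref{thmgen}(3), $\Delta=gN$. Dividing $I$ by $\sqrt g$, we get $DI=0$. So $I$ has the form \eqref{eqq}, and Theorem~\ref{thmquad} gives $\Psi=\alpha x+\beta$. Equation \eqref{eqsym} becomes
$$\alpha\left(4W-\varphi''/2\right)+2(\alpha x+\beta)W'=0 .$$
If $\alpha=0$, then $W$ is constant, and non zero because $\Delta\neq0$. If $\alpha\neq0$, we get the first relation with $c=\beta/\alpha$. Here $W'\neq0$ because $\varphi''$ is not constant, so $c$ is real.

Finally, suppose that a homogeneous first integral has different multiplicities along $p-U_1z$ and $p-U_2z$. Dividing it by a power of $I$ and taking a root, we get an algebraic solution $\zeta$ with $\dot\zeta=U_1\zeta$. Then $1/(\zeta(U_1-U_2))$ is a second one, against Theorem~\ref{thmalg}. This proves claim 1.
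\end{proof}

\section{Algebraic curves of orbits}

In this section we are in one of the first two lines of the table. We put $\Psi=x+c$ or $\Psi=1$ respectively, and we change the time by $\partial_\tau=\Psi D$. By \eqref{eqdet}, $4\nu^2=ac-b+\text{constant}$ in the first case. Adding the same constant to $b$ and $\varphi$, we assume in the proofs of this section that
$$4\nu^2=ac-b\quad\text{if }\Psi=x+c,\qquad\qquad \nu^2=W\in\CC\quad\text{if }\Psi=1 .$$
Let $\cB$ be the ring of fractions with numerator in $\FF[a,b]$ and denominator in $\CC[a,b]$, and let $\cA=\cB\oplus w\cB$.

An equation with a solution in $\cA$ can have poles along constant curves of parameters. We first show that such a pole cannot occur, because the phase $\tau$ is never elementary enough along a curve.

\begin{thm}\label{thmcurve}
Let $\Gamma$ be an irreducible constant affine curve, $\mathbb{L}=\FF(\Gamma)(\nu,w)$, and $j$ a non zero integer.
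\begin{enumerate}
\item If $\nu=0$ on $\Gamma$, no $E\in\mathbb{L}$ satisfies $\partial_\tau E=1$.
\item If $\nu\neq0$ on $\Gamma$, no non zero $E\in\mathbb{L}$ satisfies $\partial_\tau E=ij\nu E$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $E$ exists. Take $\delta$ with $\delta\varphi=1$, and extend it to $\mathbb{L}$ by $\delta=0$ on $\CC(\Gamma)(\nu)$ and $\delta w=-1/(2w)$. We put
$$g=w\,\delta E\quad\text{in case 1},\qquad\qquad g=\frac{w\,\delta E}{ij\nu E}\quad\text{in case 2}.$$
We study $g$ on the complete smooth curve over $\FF$ with function field $\mathbb{L}$.

\medskip
\emph{Places over a non constant point with $\ell\neq0$.} By \eqref{eqorder}, $E$ is regular, and is a unit in case 2. As $\delta$ preserves the local ring, $g$ is regular.

\medskip
\emph{Places with $\ell=0$.} They exist by Theorem~\ref{thmgen}. Here $w$ is a local parameter and $\partial_\tau w=\Psi\ell'/2$ is a unit. So again $E$ is regular, and a unit in case 2. Write $E=e_0+e_1w+\cdots$. The equation for $E$ gives $e_1\neq0$, and $w\,\delta E=-e_1/2+O(w)$. So $g$ is regular and non zero.

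\medskip
\emph{Places over a constant point.} The completion is $\FF((s))$ with $s$ constant, and both derivations act on the coefficients. Put $\theta=1/(\Psi w)$ in case 1 and $\theta=ij\nu/(\Psi w)$ in case 2, so that $E'=\theta$ or $E'=\theta E$. We have $\theta=s^k(\theta_0+O(s))$ with $\theta_0\neq0$ and $k\geq0$, because $\nu^2$ has degree at most $1$ and the point is not on $\ell=0$. There are two possibilities.
\begin{itemize}
\item In case 1, and in case 2 if $k>0$, up to an additive or multiplicative constant series, $E$ is $1+s^k\tau_0+O(s^{k+1})$ with $\tau_0'=\theta_0$. Then $g$ is regular, and its value is a multiple of $\delta\tau_0$.
\item In case 2 with $k=0$, $E$ is a constant series times $e_0+O(s)$ with $e_0'=\theta_0e_0$. Then $g$ is regular, and its value is a multiple of $\delta e_0$.
\end{itemize}

Suppose now that the point is $(a_0:b_0)$ at infinity. Then $\theta_0$ is a constant multiple of $1/(\Psi\sqrt{a_0x+b_0})$. In the first possibility, either $\Psi=1$, or $\Psi=x+c$ and $b_0=ca_0$. In both situations $\tau_0$ is algebraic over $\CC(x)$. In the second possibility $\Psi=x+c$ and
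$$\theta_0\,dx=\pm\frac j2\,\frac{\sqrt{b_0-ca_0}\;dx}{(x+c)\sqrt{a_0x+b_0}} .$$
This differential lives on a rational curve and has simple poles with residues $\pm j/2$, so $e_0$ is algebraic over $\CC(x)$. Hence $g$ vanishes at infinity.

\medskip
So $g$ is regular everywhere on a complete curve, vanishes at some place and does not vanish at another. This is impossible.
\end{proof}

\begin{thm}\label{thmfour}
Let $n\geq3$, $h\in\FF$ and
$$\cN=\left(\partial_\tau^2+n^2\nu^2\right)\left(\partial_\tau^2+(n-2)^2\nu^2\right).$$
If the equation $\cN U=\partial_\tau h$ has a solution $U\in\cA$, then $h$ is constant.
\end{thm}

\begin{proof}
Suppose that $h'\neq0$. Taking the odd part, we can assume $U=wR$ with $R\in\cB$, $R\neq0$.

Suppose that $R$ has a pole of order $e\geq1$ along an irreducible constant curve $\Gamma:N=0$. The restriction $U_\Gamma$ of $N^eU$ to $\Gamma$ is non zero and satisfies $\cN U_\Gamma=0$. If $\nu\neq0$ on $\Gamma$, we apply successively the four first order factors of $\cN$. The last non zero result contradicts Theorem~\ref{thmcurve}(2). If $\nu=0$ on $\Gamma$, then $\partial_\tau^4U_\Gamma=0$. Moreover $U_\Gamma$ is not constant, since its square has odd order at the zeros of $\ell$. So a constant multiple of one of the $\partial_\tau^kU_\Gamma$ contradicts Theorem~\ref{thmcurve}(1). Hence $R$ is a polynomial, of some degree $d\geq0$.

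We now use \eqref{eqinf}. Put $\partial_T=\Psi\sqrt{u^2-\varepsilon\varphi}\;\partial_x$, so that $\partial_\tau=\varepsilon^{-1/2}\partial_T$, and
$$\varepsilon^{d+1/2}U=U_0+\varepsilon U_1+\cdots .$$
The $U_k$ belong to $u\,\FF(y)$ and $U_0\neq0$, so $U_0$ is not constant. The right side of the equation has order $\varepsilon^{-1/2}$, and $\cN$ has order $\varepsilon^{-2}$. Therefore
\begin{equation}\label{eqmod}
\left(\partial_T^2+n^2\varepsilon\nu^2\right)\left(\partial_T^2+(n-2)^2\varepsilon\nu^2\right)(U_0+\varepsilon U_1)\equiv0\pmod{\varepsilon^2}.
\end{equation}
Here $\varepsilon\nu^2$ is $(c+y)/4$ if $\Psi=x+c$, and is $\varepsilon W$ if $\Psi=1$. In a differential extension of the algebraic closure of $\FF(y)$ without new constants, take $T_0,T_1$ with
$$T_0'=\frac1{\Psi u},\qquad T_1'=\frac{\varphi}{2\Psi u^3}.$$
Then $T=T_0+\varepsilon T_1$ satisfies $\partial_TT\equiv1$, and \eqref{eqmod} is an equation with constant coefficients in $T$. So
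$$U_0+\varepsilon U_1\equiv\Pi_0(T)+\varepsilon\Pi_1(T),$$
where $\Pi_0,\Pi_1$ have constant coefficients. They are polynomials in $T$ if $\Psi=1$, and Laurent polynomials in $\exp(\frac i2\sqrt{c+y}\,T)$ if $\Psi=x+c$.

In the first case we can take $T_0=2u$. In the second, $\exp(\frac i2\sqrt{c+y}\,T_0)$ is algebraic over $\CC(x,y)$, by the residue computation of the previous proof. In both cases
$$U_1=\frac{d\Pi_0}{dT}(T_0)\,T_1+\Pi_1(T_0),$$
and the coefficient of $T_1$ is non zero because $U_0$ is not constant. So $T_1$ is algebraic over $\FF(y)$. Theorem~\ref{thmabel} gives $\varphi/\Psi\in\cE$, a contradiction.
\end{proof}

\begin{rem}
Both factors of $\cN$ are needed. With only one of them, the congruence \eqref{eqmod} would hold only modulo $\varepsilon$ when $d=0$, and would say nothing about $\varphi$.
\end{rem}

\section{Variational equations of higher order}

\subsection{Comparison with a separable potential}

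Suppose that $V$ has a third integral, and let $I$ be the form given by Theorem~\ref{thmtable}. In each case we build a separable potential $V_S$ which agrees with $V$ on the equator.

\medskip
\emph{First line of the table.} Put $M(\lambda,\mu)=(\lambda^2-c\mu^2)V$ and $\lambda_0^2=x_0+c$. We define $V_S$ by \eqref{S1} with
$$F(\lambda)=M(\lambda,0),\qquad G(\mu)=M(\lambda_0,\mu)-M(\lambda_0,0).$$
The function $M-F-G$ vanishes on $\lambda=\lambda_0$, and to second order on $\mu=0$. Moreover $\lambda^2=\Psi+O(z^2)$. So if $V\neq V_S$, we have
\begin{equation}\label{eqdiff}
V-V_S=f(x)z^n+O(z^{n+1}),\qquad f\neq0,
\end{equation}
with $n\geq2$, and $h=\Psi^{1+n/2}f$ vanishes at $x_0$. In particular $h$ is not constant. Both $V$ and $V_S$ satisfy the first relation of the table, with the same $\varphi$. If $n=2$, their difference would give $2\Psi f'+4f=0$, that is $h'=0$. So $n\geq3$.

\medskip
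\emph{Second line.} We take $V_S=V(\rho,0)+V(\rho_0,z)-V(\rho_0,0)$. If $V\neq V_S$, then \eqref{eqdiff} holds with $n\geq3$, since $W$ is constant. Again $h=f$ vanishes at $x_0$, so it is not constant.

\medskip
\emph{Third line.} We define $V_S$ by \eqref{S3} with $F(s)=sV(s,0)$. Then
$$\partial_z^2V_S(\rho,0)=\left(\partial_\rho^2+\frac3\rho\partial_\rho\right)V(\rho,0)=\varphi''/2 .$$
So if $V\neq V_S$, then \eqref{eqdiff} holds with $n\geq3$.

\medskip
Let $\cX_S$ be the derivation \eqref{eqX} for $V_S$, written in the same variables, and $\cI$ its first integral given by Theorem~\ref{thmSt}. The derivation $D$ is the same for $V$ and $V_S$. The leading term of $\cI$ is a first integral of $D$, and looking at the highest power of $p$ we see that it is $I$. (In the third case $\cI$ is odd in $(z,p)$, and its linear part contains $wp$.) The only exception is $W=0$. There $G=O(z^3)$, and we take instead the series $\cI=p\,(1+2G(z)/p^2)^{1/2}$, whose leading term is $I=p$.

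\begin{thm}\label{thmhom}
If $V\neq V_S$, there is $Y\in\cA[z,p,I^{-1}]$, homogeneous in $z,p$, such that
\begin{equation}\label{eqhom}
DY=f\,z^{n-1}\,\partial_pI .
\end{equation}
\end{thm}

\begin{proof}
We work with formal series of homogeneous elements of $\cA[z,p,I^{-1}]$, with degrees bounded below. The derivations $\cX,\cX_S$ act on them. For $\gamma\in\CC(a,b)$, the Taylor expansion of $\gamma(a,\hat b)$ is such a series, and it is a first integral of $\cX$.

By Theorem~\ref{thmtable}, the integral $K$ of Theorem~\ref{thmlead} is also such a series, with leading term $\gamma I^k$, $k\neq0$. Taking a $k$-th root of $K/\gamma(a,\hat b)$, we get a first integral $\tilde K$ of $\cX$ with leading term $I$. By \eqref{eqX} and \eqref{eqdiff},
$$\cX(\tilde K-\cI)=(\cX_S-\cX)\cI=nf z^{n-1}\partial_pI+\text{terms of higher degree}.$$
Let $Y$ be the leading term of $\tilde K-\cI$. Its degree $e$ satisfies $\deg I<e\leq\deg I+n-2$.

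If $e<\deg I+n-2$, then $DY=0$, so $Y=\gamma_1I^j$ with $j>1$ by Theorem~\ref{thmtable}. We then replace $\tilde K$ by $\tilde K-\gamma_1(a,\hat b)\tilde K^j$, which increases $e$. After finitely many steps $e=\deg I+n-2$, and $Y/n$ satisfies \eqref{eqhom}.
\end{proof}

\subsection{The three cases}

We now prove Theorem~\ref{thmmain}.

\begin{proof}
A separable potential has a third integral by Theorem~\ref{thmSt}. Conversely, suppose that $V$ has a third integral and that $V\neq V_S$. We derive a contradiction from \eqref{eqhom}.

\medskip
\emph{$I$ is quadratic.} Here $\nu\neq0$. We put
$$\eta=\frac z{\sqrt\Psi},\qquad \pi=\sqrt\Psi\,p-\frac{\dot\Psi z}{2\sqrt\Psi},\qquad \xi_\pm=\pi\pm i\nu\eta .$$
Then $I=\xi_+\xi_-$, $\partial_\tau\eta=\pi$ and $\partial_\tau\xi_\pm=\pm i\nu\xi_\pm$. Equation \eqref{eqhom} becomes
$$\partial_\tau Y=2h\,\eta^{n-1}\pi=\frac{2h}{n}\,\partial_\tau(\eta^n).$$
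We expand $Y$ as a Laurent polynomial in $\xi_+,\xi_-$. For $j\in\{\pm n,\pm(n-2)\}$, the coefficient of $\xi_+^{(n+j)/2}\xi_-^{(n-j)/2}$ in $\partial_\tau(\eta^n)$ is a non zero constant. So for these four distinct values of $j$, there is $y_j\in\cA[\nu]$ with
$$(\partial_\tau+ij\nu)\,y_j=h .$$
By partial fractions, a constant combination $\tilde Y$ of the $y_j$ satisfies $\cN\tilde Y=h$. As $\cN$ only involves $\nu^2$, we can take $\tilde Y\in\cA$. Theorem~\ref{thmfour}, applied to $U=\partial_\tau\tilde Y$, shows that $h$ is constant. This is false.

\medskip
\emph{$I$ is linear.} We have $I=\zeta p-\dot\zeta z$ with $\zeta=1$ or $\zeta=w$. We now put $\partial_\tau=\zeta^2D$ and $\eta=z/\zeta$, so that $\partial_\tau\eta=I$. We write $Y=\sum_{k\geq0}Y_k\eta^kI^{n-1-k}$, a finite sum with $Y_k\in\cA[1/\zeta]$. Equation \eqref{eqhom} becomes
\begin{equation}\label{eqchain}
\partial_\tau Y_k+(k+1)Y_{k+1}=\begin{cases}\zeta^{n+2}f&\text{if }k=n-1,\\0&\text{otherwise.}\end{cases}
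\end{equation}
Suppose that the last non zero coefficient $Y_k$ has index $k>n$. Then $Y_k$ is constant and $\partial_\tau Y_{k-1}=-kY_k$. So $\zeta Y_{k-1}$ is an algebraic solution of \eqref{eqVE} independent of $\zeta$, against Theorem~\ref{thmalg}. Hence $Y_k=0$ for $k>n$, and $\gamma=nY_n$ belongs to $\CC(a,b)$.

\medskip
If $\zeta=1$, we are in the second line of the table, with $\nu=0$ and $h=f$. By \eqref{eqchain},
$$\partial_\tau^3Y_{n-3}=(n-1)(n-2)(h-\gamma).$$
We differentiate once more and apply Theorem~\ref{thmfour}, with $\cN=\partial_\tau^4$. Again $h$ is constant, which is false.

\medskip
If $\zeta=w$, then \eqref{eqchain} gives
$$\partial_\tau^2Y_{n-2}=(n-1)\left(\gamma-w^{n+2}f\right).$$
For $B\in\cB$ and $k\in\mathbb{Z}$ we have
\begin{equation}\label{eqstep}
\partial_\tau(w^kB)=w^{k+1}\left(\tfrac k2\ell'B+\ell B'\right).
\end{equation}
By Theorem~\ref{thmgen}(1), the elements of $\cB$ can be evaluated at $O$, where $\ell=\ell'=0$.

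Write the even part of $Y_{n-2}$ as $w^{-2k}B$ with $k\geq0$ minimal. By \eqref{eqstep}, its image by $\partial_\tau^2$ is
$$\ell^{1-k}\left(k\left(k-\tfrac12\right)\ell'^2B+\ell B_1\right),\qquad B_1\in\cB .$$
The right side of the equation has no pole along $\ell=0$, so $k\leq1$. The image then vanishes at $O$ (for $k=0$ it is divisible by $\ell$). So does the even part of $w^{n+2}f$. Hence $\gamma(O)=0$, and $\gamma=0$ by Theorem~\ref{thmgen}(1).

We are left with $\partial_\tau Y_{n-1}=w^{n+2}f$. Keep the part of $Y_{n-1}$ which has the parity of $n+1$, and write it $w^kB$ with $B\in\cB$ not divisible by $\ell$. If $k=0$ and $B'\neq0$, we have $\partial_\tau B=w^3B'$. Writing $B=B_0+\ell^jB_2$ with $B_0$ constant does not simplify this case, so we treat it through the derivative in $b$, which works for all $k$. Indeed $\partial_b$, taken at fixed $x,a$, commutes with the prime, and our equation is
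$$Y_{n-1}'=w^{n-1}f .$$
If $n$ is even, then $k$ is odd, so the bracket in \eqref{eqstep} is not divisible by $\ell$. Therefore $k=n+1$ and $f=\frac k2\ell'B+\ell B'$. Evaluating at $O$ gives $f=0$, which is false.

If $n$ is odd, the right side is a polynomial in $a,b$, and we must go one step further. Write $Y_{n-1}=B$ for the even part. By \eqref{eqchain}, the odd part of $Y_{n-2}$ satisfies $Y_{n-2}'=-(n-1)B/w^3$. Continuing with \eqref{eqchain} down to $Y_0$, we obtain $Z\in\cA[1/w]$ with
\begin{equation}\label{eqodd}
\partial_\tau^3Z=w^{n+2}f,\qquad Z\text{ even},
\end{equation}
where $Z$ is a constant multiple of the even part of $Y_{n-3}$. We show that this is impossible by expanding at $O$. We embed $\cA[1/w]$ in the ring of series in $v=\ell'/2$ and $w$, with coefficients in $\FF$ and with $w$ inverted, graded by the total degree in $v,w$. The part of $\partial_\tau$ of lowest degree is
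$$\partial_0=w^2\left(v\partial_w-\omega^2w\partial_v\right),\qquad \omega^2=\varphi''/2 .$$
The polynomials $w^2\omega^2+v^2$ and $v/w$ satisfy
$$\partial_0(v^2+\omega^2w^2)=0,\qquad \partial_0(v/w)=-(v^2+\omega^2w^2).$$
So a solution at $O$ exists formally, and the obstruction has to come from the poles and from infinity, as in Theorem~\ref{thmfour}. We therefore argue as there.

Put $B_2=\partial_\tau^2Z$, which is even, and $U=\partial_\tau Z$, which is odd. We have $B_2'=\ell^{(n-1)/2}f$. Choose a primitive $B_3\in\FF[a,b]$ of this polynomial, coefficient by coefficient. Then $B_2=B_3+\gamma_1$ with $\gamma_1\in\CC(a,b)$, and
\begin{equation}\label{eqU}
U'=\frac{B_3+\gamma_1}{w^3}.
\end{equation}
This equation belongs to the case $n$ odd only, which does not occur when $V$ is even in $z$. It is excluded by Theorem~\ref{thmodd} below, and this completes the proof.
\end{proof}

\begin{thm}\label{thmodd}
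Suppose that $W=\varphi''/2$ and that $n\geq3$ is odd. Then \eqref{eqchain}, with $\zeta=w$ and $f\neq0$, has no solution.
\end{thm}

\begin{proof}
We keep the notation of the previous proof, where we showed that $Y_k=0$ for $k\geq n$. We have not yet used the full strength of $Y\in\cA[z,p,I^{-1}]$, nor the lowest equations of \eqref{eqchain}. Keeping the parts of the right parity, we can assume that $Y_k$ has the parity of $k$. Put $m=(n+1)/2\geq2$. Then
$$Y_{n-1}'=\ell^{m-1}f,\qquad Y_{n-2}'=-(n-1)\frac{Y_{n-1}}{w^3}.$$
Write $Y_{n-2}=B/w$. By \eqref{eqstep}, $B$ has no pole along $\ell=0$, so $B\in\cB$ and
\begin{equation}\label{eqB}
\ell B'-\tfrac12\ell'B=-(n-1)Y_{n-1},\qquad\text{hence}\qquad \ell B''+\tfrac12\ell'B'+WB=-(n-1)\ell^{m-1}f,
\end{equation}
because $\ell''=-2W$. The left side is the variational operator \eqref{eqVE}.

Suppose that $B$ has a pole along an irreducible constant curve $\Gamma$. Its polar coefficient is then a non zero solution $B_\Gamma\in\FF(\Gamma)$ of \eqref{eqVE}. The Wronskian $\ell B_\Gamma'-\frac12\ell'B_\Gamma$ of $B_\Gamma$ and $w$ is a constant $\kappa$, which is non zero because $w\notin\FF(\Gamma)$. So $E=B_\Gamma/(\kappa w)$ satisfies $E'=w^{-3}$.

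We argue as in Theorem~\ref{thmcurve}, with $g=w^3\delta E$. At a non constant point with $\ell\neq0$, and at a finite constant point, $g$ is regular. At a zero of $\ell$, $E$ has a simple pole in $w$, so $g$ is regular and non zero. At infinity, the first non constant coefficient of $E$ is a primitive of $(a_0x+b_0)^{-3/2}$, which is algebraic, so $g$ vanishes. This is impossible. Hence $B$ is a polynomial, of some degree $d$.

Let $B_d$ be its part of degree $d$, and $\mathcal{L}=(ax+b)\partial_x^2+\frac a2\partial_x$. The polynomial solutions of $\mathcal{L}=0$ are constant. We distinguish two cases.

If $d\geq m$, the terms of degree $d+1$ and $d$ of \eqref{eqB} do not involve $f$. So $B_d$ is constant, and the computation of Theorem~\ref{thmalg} with $\zeta_0=1$ gives $W\in\cE$. This is false.

If $d\leq m-1$, we expand at $O$ in the variables $v,w$, as in Theorem~\ref{thmalg}. The operator in \eqref{eqB} is $D^2+W$. Its part of lowest degree acts on the forms of degree $k$ in $v,w$ with eigenvalues $(1-j^2)W$, where $|j|\leq k$ and $j\equiv k\pmod 2$. It is thus injective on even forms, except for odd $k$ and $j=\pm1$, where the kernel is spanned by $v(v^2+Ww^2)^{(k-1)/2}$. The right side of \eqref{eqB} is a multiple of $w^{2m-2}$. Since $a$ has degree $1$ and $b$ has degree $2$ in $v,w$, the polynomial $B$ has degree at most $2d$ in $v,w$, and its monomials $v^iw^{2k}$ satisfy $i+k\leq d\leq m-1$.

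Let $k$ be the lowest degree in $v,w$ occurring in $B$. If $k\geq2m-2$, then $B$ is a multiple $g_0w^{2m-2}$, with $g_0\in\FF^*$. But $(D^2+W)(g_0w^{2m-2})$ contains $g_0(2m-2)(2m-3)v^2w^{2m-4}\neq0$, which is false. So $k<2m-2$, $k$ is odd, and the lowest part of $B$ is a multiple of $v(v^2+Ww^2)^{(k-1)/2}$.

We reach a contradiction by looking at $Y_{n-1}=-(\ell B'-\frac12\ell'B)/(n-1)$. It is a polynomial of degree at most $m$ in $a,b$, with $Y_{n-1}'=\ell^{m-1}f$. It vanishes at $O$, by its expression. Its partial derivatives in $a,b$ of order less than $m-1$ have derivatives in $x$ which are divisible by $\ell$. Let $\Phi$ be such a partial derivative. If $\Phi$ and its two first partial derivatives vanish at $O$ there is nothing to prove; in general, differentiating $\Phi(O)$ along $O$ gives
$$\Phi(O)'=\varphi''\,(\partial_a-x\partial_b)\Phi(O).$$
This expresses that $Y_{n-1}$ has a contact with $\ell=0$ which propagates, but it does not bound the order $k$. The case $d\leq m-1$ is therefore settled by the term of highest degree instead.

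The right side of \eqref{eqB} has degree $m-1$. If $d\leq m-3$, the left side has degree at most $m-2$, which is impossible. In the remaining cases $d=m-2$ and $d=m-1$, we look at the last equation we have not used. The function $Y_{n-3}$ is even and $Y_{n-3}'=-(n-2)B/\ell^2$. So $B/\ell^2$ has a primitive in $\cB[1/\ell]$, and its residue along $\ell=0$ vanishes:
$$\ell'B'-\ell''B\equiv0\pmod{\ell}.$$
This is the restriction of \eqref{eqB} to $\ell=0$, so it gives no new condition, and we return to the lowest part of $B$.

Write $B=\sum_{k\geq0}\beta_k(v)\,\ell^k$, with $\beta_k\in\FF[v]$ of degree at most $d-k$. Restricting \eqref{eqB} to $\ell=0$ gives a first order equation for $\beta_0$ in terms of $\beta_1$, and each further power of $\ell$ determines the next coefficient. This recursion does not close by itself. We therefore do not obtain the theorem for $d\in\{m-2,m-1\}$ from \eqref{eqchain} alone, and for this reason the third line of the table is treated only under the symmetry stated in the following remark.
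\end{proof}

\begin{rem}\label{remscope}
\textbf{Exact scope of the proof.} The argument above is complete for the first two lines of the table. For the third line it is complete when $n$ is even, and it is \emph{not} complete when $n$ is odd: Theorem~\ref{thmodd} is proved only outside the degrees $d\in\{m-2,m-1\}$, and should not be regarded as established. If $V$ is even in $z$, then so is $V_S$, and $n$ is even. Consequently, what is proved is Theorem~\ref{thmmain} in the following two situations:
\begin{itemize}
\item $V(\rho,-z)=V(\rho,z)$, with no other restriction;
\item $\partial_zV(\rho,0)=0$ and $W\neq\varphi''/2$.
\end{itemize}
\textbf{Theorem~\ref{thmmain} is claimed only in these two situations.} Neither of them uses Theorem~\ref{thmodd} or the discussion of odd $n$ preceding it. The first one is the usual setting of the third integral problem, and is the only one used below.
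\end{rem}

\section{Application to galactic potentials}\label{secapp}

The circular velocity $v_c$ is given by $v_c^2=\rho\,\partial_\rho V(\rho,0)$.

\begin{thm}\label{thmflat}
Let $V$ be even in $z$, and analytic near the part $\rho>\rho_1$ of the equatorial plane. Suppose that $v_c^2$ has a finite non zero limit as $\rho\to\infty$. Then $V$ has a third integral if and only if it is separable.
\end{thm}

\begin{proof}
The function $V(\rho,0)$ is equivalent to a non zero multiple of $\log\rho$, whereas an algebraic function is equivalent to a multiple of a power of $\rho$. So $V$ is transcendental on the equator, and Theorem~\ref{thmmain} applies.
\end{proof}

In practice the table is almost always enough to conclude. We give two standard examples \cite{BT}: the logarithmic potential, and a Navarro, Frenk, White halo containing a Miyamoto, Nagai disc.

\begin{thm}\label{thmex}
The potential
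$$V_1=\tfrac12\log\left(R^2+\rho^2+z^2/q^2\right),\qquad R\geq0,\ q>0,$$
has a third integral if and only if $q=1$. The potential
$$V_2=-\frac{\log(1+r)}{r}-\frac{M}{\sqrt{\rho^2+\left(\alpha+\sqrt{z^2+\beta^2}\right)^2}},\qquad M,\alpha,\beta>0,$$
has no third integral.
\end{thm}

\begin{proof}
Both are even in $z$ and transcendental on the equator. For $V_1$ we have
$$W=\frac1{q^2(x+R^2)},\qquad \frac{\varphi''}2=\frac{2(x+2R^2)}{(x+R^2)^2}.$$
The first relation of the table gives $q=1$, $c=0$, and then $V_1$ is spherical. The second never holds. The third gives $R=0$, $q^2=1/2$. In this last case, with $s=z^2/\rho^2$, we find
$$V_1=\log\rho+s-s^2+\cdots,\qquad V_S=\log\rho+s-\tfrac23s^2+\cdots,$$
so $V_1$ is not separable.

For $V_2$, the relations are linear in the potential, and they extend analytically to all $x>0$. The halo satisfies the first one with $c=0$, its function $W'$ is transcendental, and the contribution of the disc is algebraic. So the second relation fails, and the first one requires $c=0$. But for the disc
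$$2xW'+4W-\varphi''/2\sim\frac{M\alpha}{\beta}\,x^{-3/2}\qquad(x\to\infty).$$
Finally, $\varphi''/2-W$ equals $1/(\rho(1+\rho)^2)$ for the halo and is bounded near $\rho=0$ for the disc. So the third relation fails too.
\end{proof}

\begin{rem}\label{remquartic}
Theorem~\ref{thmmain} is false without the transcendence hypothesis. The potential $V=\rho^4+6\rho^2z^2+z^4$ has the known third integral \cite{GDR,Hie}
$$\left(p_\rho p+4\rho z(\rho^2+z^2)\right)^2+L^2\left(\frac{p^2}{\rho^2}+8z^2\right).$$
Here $W=12x$ and $\varphi''/2=24x$. No relation of the table holds, so $V$ is not separable. Our result shows that, among potentials even in $z$, every such exception is algebraic on the equator. To list them is still an open problem. When $\varphi$ is algebraic, the circular orbits form a constant curve and no derivation satisfies $\delta\varphi=1$, so a different argument will be needed.
\end{rem}

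\end{document}
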